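\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}

\title[A short proof of transition density estimates]{A short proof of transition density estimates for diagonal systems of SDEs driven by cylindrical $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ solve $dX_t = A(X_{t-})\,dZ_t$, where $Z$ has independent symmetric $\alpha$-stable coordinates and $A$ is diagonal, bounded, uniformly positive and H\"older continuous. Kulczycki and Ryznar proved that $X$ has a continuous transition density which is comparable to that of $Z$, solves the backward equation at every point, and satisfies H\"older and gradient estimates. We give a short proof of the whole theorem. The upper bounds come from reordering a convolution, and the lower bound from a product of one-dimensional subsolutions.
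\end{abstract}

\maketitle

\section{Introduction}

Let $d \ge 2$, $\alpha \in (0,2)$, and let
$$
Z_t = (Z_t^{(1)},\ldots,Z_t^{(d)})
$$
be the cylindrical $\alpha$-stable process: its coordinates are independent L\'evy processes with $\E \exp(i\xi Z_t^{(j)}) = \exp(-t|\xi|^\alpha)$. We study the equation
\begin{equation}\label{sde}
dX_t = A(X_{t-})\,dZ_t, \qquad X_0 = x,
\end{equation}
with a diagonal matrix $A(x) = (a_{ij}(x))$ whose entries satisfy
\begin{equation}\label{assumptions}
b_1 \le a_{ii}(x) \le b_2, \qquad |a_{ii}(x)-a_{ii}(y)| \le b_3|x-y|^\beta, \qquad x,y \in \Rd,\ 1 \le i \le d,
\end{equation}
for some $b_1,b_2,b_3>0$ and $\beta \in (0,1]$.

Bass and Chen \cite{BC} showed that if $A$ is bounded, continuous and invertible at each point, then \eqref{sde} has a unique weak solution for every $x$, and these solutions form a strong Markov process $X$. In the diagonal case the associated operator is
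$$
\calL f(x) = \sum_{i=1}^d \lim_{\eps \to 0^+} \frac{\calA_\alpha}{2} \int_{|w|>\eps} \big[f(x+a_{ii}(x)we_i)+f(x-a_{ii}(x)we_i)-2f(x)\big] \frac{dw}{|w|^{1+\alpha}}.
$$
Here $e_1,\ldots,e_d$ are the coordinate vectors and $\calA_\alpha|w|^{-1-\alpha}\,dw$ is the L\'evy measure of $Z^{(1)}$. We write $g_t$ for the density of $Z_t^{(1)}$, and $G_t(x) = \prod_{i=1}^d g_t(x_i)$ for the density of $Z_t$.

Our purpose is to give a short proof of the following theorem of Kulczycki and Ryznar \cite[Theorem 1.1]{KR}.

\begin{theorem}\label{mainthm}
(i) With respect to Lebesgue measure, $X$ has a transition density $p^A(t,x,y)$ which is positive and jointly continuous on $(0,\infty)\times\Rd\times\Rd$.

(ii) At every $t>0$ and $x,y \in \Rd$,
$$
\frac{\partial}{\partial t}p^A(t,x,y) = \calL p^A(t,\cdot,y)(x).
$$

(iii) Given $T>0$, there is $c_1 = c_1(T,d,\alpha,b_1,b_2,b_3,\beta) \ge 1$ such that
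$$
c_1^{-1}G_t(x-y) \le p^A(t,x,y) \le c_1G_t(x-y), \qquad t \in (0,T],\ x,y \in \Rd.
$$

(iv) Given $T>0$ and $\gamma \in (0,\alpha\wedge1)$, there is $c_2 = c_2(T,\gamma,d,\alpha,b_1,b_2,b_3,\beta)$ such that for $t \in (0,T]$ and $x,x',y \in \Rd$,
\begin{equation}\label{holder}
|p^A(t,x,y)-p^A(t,x',y)| \le c_2|x-x'|^\gamma t^{-\gamma/\alpha}\big(G_t(x-y)+G_t(x'-y)\big).
\end{equation}

(v) If $\alpha \in (1,2)$, then given $T>0$ there is $c_3 = c_3(T,d,\alpha,b_1,b_2,b_3,\beta)$ such that
$$
|\nabla_xp^A(t,x,y)| \le c_3t^{-1/\alpha}p^A(t,x,y), \qquad t \in (0,T],\ x,y \in \Rd.
$$
\end{theorem}

The proof in \cite{KR} follows the version of Levi's method \cite{L,F} due to Chen and Zhang \cite{CZ}, and we know of no other proof. Kassmann, Kim and Kumagai \cite{KKK} later obtained bounds of the form (iii) by an iterative scheme, but for symmetric processes, and $X$ need not be symmetric. Non-diagonal matrices are covered by Chen, Hao and Zhang \cite{CHZ} and by Knopova, Kulik and Schilling \cite{KKS}. These papers give existence and regularity results for the density and the semigroup, but not the product bounds (iii).

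We keep Levi's series, with the same frozen kernel as in \cite{KR}, and replace each of the four long steps of that paper.

The first is the estimate of the series. One more convolution may produce a weight $|x_i-y_i|^\beta\wedge1$ in a new coordinate instead of a positive power of $t$, and \cite{KR} tracks all the possibilities by an induction with three cases. We do not try to gain powers of $t$. The majorants of the kernels are translation invariant, so they commute. We move the factor with the longest time to the front, bound it by a multiple of $G_t$, and let $G_t$ absorb the others one by one (Lemma \ref{key}). Dirichlet's integral then gives the upper, H\"older and gradient bounds together.

The second is the identification of the sum with the density of $X$. In \cite{KR} this goes through the backward equation, a maximum principle, the construction of a Feller semigroup and the martingale problem. We obtain it from Dynkin's formula (Lemma \ref{duhamel}).

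The third is the backward equation, for which \cite{KR} needs pointwise H\"older estimates of the perturbation series. At that stage we already have the Chapman--Kolmogorov equation, so two estimates in the supremum norm are enough (Lemma \ref{schauder}).

The fourth is the lower bound, which in \cite{KR} uses the L\'evy system, exit and hitting times, an induction over the coordinates and chaining. We observe that, because $A$ is diagonal, a product of one-dimensional subsolutions is a subsolution for $\calL$. One such product carries the near-diagonal bound to all $x$, $y$ and $t \le T$.

Several of the devices we use are known. Inserting the frozen kernel into the martingale problem is an idea of Bass and Perkins \cite{BP}, developed for parametrix expansions by Menozzi \cite{M} and by Huang and Menozzi \cite{HM}. Singling out the longest time interval is a familiar way to estimate Dyson series. Lemmas \ref{frozen} and \ref{near} and the cancellation in Lemma \ref{schauder} are standard in Levi's method, cf.\ \cite{F,CZ,KR}. A subsolution made of a compactly supported bump and a growing power tail was used by Stan and V\'azquez \cite{SV} for the fractional porous medium equation. What seems to be new is Lemma \ref{key}, the use of products of subsolutions, and the resulting proof. Apart from the result of \cite{BC}, which defines $X$, we rely only on It\^o's formula and on the classical facts about stable densities stated in Section 2. No result of \cite{KR} or \cite{CZ} is used.

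Section 2 fixes the notation and treats constant coefficients. In Section 3 we define $p^A$ as a series and bound it from above. In Section 4 we show that it is the transition density and that it solves the backward equation. Section 5 contains the lower bound.

\section{Preliminaries}

Fix an arbitrary $T>0$. The letter $c$ stands for a positive constant, not always the same, which depends only on $T,d,\alpha,b_1,b_2,b_3,\beta$, and on $\gamma$ when $\gamma$ is present. The symbol $\approx$ means comparability up to such constants. Since $A$ is bounded, we may decrease $\beta$ at the cost of increasing $b_3$, so we assume that
$$
\theta := \beta/\alpha < 1.
$$
Put $\s_i = a_{ii}^\alpha$. The function $\s = (\s_1,\ldots,\s_d)$ takes values in $\Lambda = [b_1^\alpha,b_2^\alpha]^d$, and
\begin{equation}\label{sigma}
|\s(x)-\s(y)| \le c\,(|x-y|^\beta\wedge1).
\end{equation}
With $\delta_f(x,z) = f(x+z)+f(x-z)-2f(x)$, let
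$$
D_if(x) = \frac{\calA_\alpha}{2}\int_\R \delta_f(x,we_i)\frac{dw}{|w|^{1+\alpha}}, \qquad
Nf(x) = \sum_{i=1}^d\int_\R |\delta_f(x,we_i)|\frac{dw}{|w|^{1+\alpha}}.
$$
For functions of one variable we write $D$ instead of $D_1$. If $Nf(x)<\infty$, then a substitution gives $\calL f(x) = \sum_i\s_i(x)D_if(x)$, and so $|\calL f(x)| \le cNf(x)$.

Let $P_tf(x) = \E^xf(X_t)$. Suppose that $U(s,x)$, $\partial_sU$, $\nabla_xU$ and $\nabla_x^2U$ are bounded and continuous on $[0,t]\times\Rd$. It\^o's formula for $U(t-s,X_s)$ gives Dynkin's formula
\begin{equation}\label{dynkin}
P_t[U(0,\cdot)](x) = U(t,x)+\int_0^tP_{t-s}\big[(\calL U-\partial_sU)(s,\cdot)\big](x)\,ds.
\end{equation}

We have $g_t*g_s = g_{t+s}$ and $g_t(u) = t^{-1/\alpha}g_1(t^{-1/\alpha}u)$. The heat equation and scaling give
\begin{equation}\label{heat}
Dg_t(u) = \partial_tg_t(u) = -\frac{g_t(u)+ug_t'(u)}{\alpha t}.
\end{equation}
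We also have the classical bounds
\begin{equation}\label{g}
g_t(u) \approx \frac{t}{(t^{1/\alpha}+|u|)^{1+\alpha}}, \qquad
|\partial_u^mg_t(u)| \le \frac{c\,g_t(u)}{(t^{1/\alpha}+|u|)^m}, \qquad m = 1,2,3.
\end{equation}
Indeed, the radial profile $g_{t,n}$ of the isotropic $\alpha$-stable density in $\R^n$ is comparable to $t(t^{1/\alpha}+u)^{-n-\alpha}$ by \cite{BG}, and $g_{t,n}'(u) = -2\pi u\,g_{t,n+2}(u)$ by subordination, see \cite{BJ}. Hence $\partial_u^mg_t(u)$ is a linear combination of the functions $u^{2j-m}g_{t,2j+1}(|u|)$ with $m/2 \le j \le m$, and \eqref{g} follows. The first bound in \eqref{g} immediately implies
\begin{align}
c^{-1}(s/t)\,g_t(u) \le g_s(u) &\le c\,(t/s)^{1/\alpha}g_t(u) && \text{for } 0<s \le t, \label{time}\\
g_t(u+w) &\le c\,g_t(u) && \text{for } |w| \le t^{1/\alpha}, \label{shift}\\
c^{-1}s^{-1}g_s(w) \le |w|^{-1-\alpha} &\le c\,t^{-1}g_t(w) && \text{for } |w| > t^{1/\alpha},\ s>0. \label{tail}
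\end{align}
If $(t,x)$ stays in a compact subset of $(0,\infty)\times\Rd$, then $G_t(x-z)$ is at most a fixed multiple of $G_1(z)$. This supplies the majorant whenever we take a limit or differentiate under an integral in the space variables.

Put
$$
k_t(x) = t^{-1}(|x|^\beta\wedge1)\,G_t(x).
$$
As $\beta<\alpha$, the function $|x|^\beta G_1(x)$ is integrable and bounded. By scaling, for all $t>0$,
\begin{equation}\label{k}
\|k_t\|_1 \le c\,t^{\theta-1}, \qquad \|k_t\|_\infty \le c\,t^{\theta-1-d/\alpha}.
\end{equation}

For $\lambda \in \Lambda$ let $G_t^\lambda(x) = \prod_{i=1}^dg_{\lambda_it}(x_i)$. By \eqref{time} and \eqref{heat},
\begin{equation}\label{Glambda}
G_t^\lambda \approx G_t, \qquad \partial_{\lambda_j}G_t^\lambda = tD_jG_t^\lambda, \qquad \partial_tG_t^\lambda = \sum_{j=1}^d\lambda_jD_jG_t^\lambda.
\end{equation}

\begin{lemma}\label{frozen}
Let $t>0$, $\lambda,\mu \in \Lambda$, $\gamma \in (0,1]$, and let $F$ be $G_t^\lambda$ or one of the functions $tD_jG_t^\lambda$. Then
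\begin{gather}
|F|+t^{1/\alpha}|\nabla F|+t^{2/\alpha}|\nabla^2F|+tNF \le c\,G_t, \label{F1}\\
|F(x)-F(x')| \le c\,|x-x'|^\gamma t^{-\gamma/\alpha}\big(G_t(x)+G_t(x')\big), \label{F2}\\
|G_t^\lambda-G_t^\mu|+tN(G_t^\lambda-G_t^\mu) \le c\,|\lambda-\mu|\,G_t. \label{F3}
\end{gather}
\end{lemma}

\begin{proof}
The function $F$ is a product of functions of one variable. By \eqref{heat}--\eqref{time}, the derivative of order $m \in \{0,1,2\}$ of each factor is bounded by $c\,t^{-m/\alpha}g_t$. This controls the first three terms of \eqref{F1}.

To estimate $NF$, split each integral at $|w| = t^{1/\alpha}$. On the inner part, Taylor's formula and \eqref{shift} give $|\delta_F(x,we_i)| \le c\,w^2t^{-2/\alpha}G_t(x)$, so this part contributes at most $c\,t^{-1}G_t(x)$. By \eqref{tail} and $g_t*g_t = g_{2t} \le c\,g_t$, the outer part is at most
$$
c\,t^{-1}\int_\R\big(G_t(x+we_i)+G_t(x)\big)g_t(w)\,dw \le c\,t^{-1}G_t(x).
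$$

If $|x-x'|>t^{1/\alpha}$, then \eqref{F2} follows from the bound on $F$. Otherwise it follows from the bound on $\nabla F$ and \eqref{shift}. For \eqref{F3}, integrate $\nabla_\lambda G_t^\lambda$ along the segment joining $\mu$ to $\lambda$ and use \eqref{Glambda} and \eqref{F1}.
\end{proof}

\section{Upper bound estimates}

In this section we define $p^A$ and estimate it; the process $X$ plays no role yet. The frozen kernel and its error are
\begin{align*}
p_0(t,x,y) &= G_t^{\s(y)}(x-y),\\
q(t,x,y) &= (\calL-\partial_t)p_0(t,\cdot,y)(x) = \sum_{i=1}^d\big(\s_i(x)-\s_i(y)\big)\big(D_iG_t^{\s(y)}\big)(x-y).
\end{align*}
They and $\nabla_xp_0$ are jointly continuous for $t>0$. By \eqref{sigma}, \eqref{Glambda} and \eqref{F1},
\begin{equation}\label{pq}
p_0(t,x,y) \approx G_t(x-y), \qquad |q(t,x,y)| \le c\,k_t(x-y).
\end{equation}
For $n \ge 1$ let $\Delta_n$ be the set of $r = (r_1,\ldots,r_n) \in (0,1)^n$ such that $r_0 := 1-r_1-\cdots-r_n>0$. For $r \in \Delta_n$ put
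$$
p_{n,r}(t,x,y) = t^n\int_{(\Rd)^n}p_0(r_0t,x,z_1)\,q(r_1t,z_1,z_2)\cdots q(r_nt,z_n,y)\,dz_1\ldots dz_n,
$$
and define
\begin{equation}\label{series}
p^A(t,x,y) = p_0(t,x,y)+\sum_{n=1}^\infty\int_{\Delta_n}p_{n,r}(t,x,y)\,dr.
\end{equation}
The next lemma is the only pointwise convolution estimate that we need.

\begin{lemma}\label{key}
There is $c$ such that for all $n \ge 1$, $r \in \Delta_n$ and $t \in (0,T]$,
$$
t^n\,G_{r_0t}*k_{r_1t}*\cdots*k_{r_nt} \le c^n(r_1\cdots r_n)^{\theta-1}\,G_t.
$$
\end{lemma}

\begin{proof}
Put $h_0 = G_{r_0t}$ and $h_j(x) = r_j^{-\theta}(|x|^\beta\wedge1)G_{r_jt}(x)$ for $1 \le j \le n$. Then $t\,k_{r_jt} = r_j^{\theta-1}h_j$, so we have to show that $h_0*\cdots*h_n \le c^nG_t$. We first check that
\begin{equation}\label{absorb}
G_t*h_j \le c\,G_t, \qquad 0 \le j \le n.
\end{equation}
Let $s = r_jt$. By \eqref{time} we have $g_t*g_s = g_{t+s} \le c\,g_t$, which settles $j = 0$. For $j \ge 1$ we use $|x|^\beta\wedge1 \le \sum_i(|x_i|^\beta\wedge1)$. In the $i$-th term, the convolution in each coordinate other than the $i$-th is again $g_t*g_s \le c\,g_t$. In the $i$-th coordinate we apply \eqref{shift} for $|w| \le t^{1/\alpha}$ and \eqref{tail} for $|w|>t^{1/\alpha}$:
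\begin{align*}
\int_\R g_t(u-w)(|w|^\beta\wedge1)g_s(w)\,dw
&\le c\,g_t(u)\int_\R|w|^\beta g_s(w)\,dw+c\,\frac st\,g_{2t}(u)\\
&\le c\,(s^\theta+r_j)\,g_t(u) \le c\,r_j^\theta\,g_t(u).
\end{align*}
This proves \eqref{absorb}.

Now choose $m \in \{0,\ldots,n\}$ with $r_m \ge 1/(n+1)$. By \eqref{time}, $h_m \le c\,(n+1)^{\theta+d/\alpha}G_t$. Convolution is commutative, so we may put $h_m$ first and then apply \eqref{absorb} to each of the other $n$ factors. Since $n+1 \le 2^n$, the lemma follows.
\end{proof}

\begin{proposition}\label{upper}
On $(0,T]\times\Rd\times\Rd$, the integrals and the series in \eqref{series} converge absolutely, $p^A$ is continuous, $|p^A(t,x,y)| \le c\,G_t(x-y)$, and \eqref{holder} holds for each $\gamma \in (0,\alpha\wedge1)$. If $\alpha>1$, then $p^A$ is continuously differentiable in $x$ and
\begin{equation}\label{grad}
|\nabla_xp^A(t,x,y)| \le c\,t^{-1/\alpha}G_t(x-y).
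\end{equation}
\end{proposition}

\begin{proof}
The term $p_0$ is covered by Lemma \ref{frozen}. For fixed $n$ and $r$, dominated convergence shows that $p_{n,r}$ and $\nabla_xp_{n,r}$ are jointly continuous. The variable $x$ occurs only in the factor $p_0(r_0t,x,z_1)$. We estimate this factor by \eqref{F1} or \eqref{F2} and the others by \eqref{pq}. With $w_n(r) = c^n(r_1\cdots r_n)^{\theta-1}$, Lemma \ref{key} then gives
\begin{align*}
|p_{n,r}(t,x,y)| &\le w_n(r)\,G_t(x-y),\\
|p_{n,r}(t,x,y)-p_{n,r}(t,x',y)| &\le w_n(r)\,(r_0t)^{-\gamma/\alpha}|x-x'|^\gamma\big(G_t(x-y)+G_t(x'-y)\big),\\
|\nabla_xp_{n,r}(t,x,y)| &\le w_n(r)\,(r_0t)^{-1/\alpha}G_t(x-y).
\end{align*}
By Dirichlet's integral, for every $a \in [0,1)$,
$$
\sum_{n=1}^\infty\int_{\Delta_n}r_0^{-a}w_n(r)\,dr = \sum_{n=1}^\infty\frac{c^n\,\Gamma(1-a)\,\Gamma(\theta)^n}{\Gamma(1-a+n\theta)}<\infty.
$$
We take $a = 0$, $a = \gamma/\alpha$ and, when $\alpha>1$, $a = 1/\alpha$. This yields the three estimates. Since $G_t \le c\,t^{-d/\alpha}$, it also gives continuity and justifies differentiation in $x$, by dominated convergence in $(n,r)$.
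\end{proof}

\section{Transition semigroup}

We now show that $p^A$ is the kernel of $P_t$, and then derive the backward equation. For bounded Borel $f$ let
$$
S_tf(x) = \int_\Rd p_0(t,x,y)f(y)\,dy, \qquad Q_tf(x) = \int_\Rd q(t,x,y)f(y)\,dy.
$$
By \eqref{pq} and \eqref{k}, the operator norms with respect to $\|\cdot\|_\infty$ satisfy
\begin{equation}\label{norms}
\|S_t\| \le c, \qquad \|Q_t\| \le c\,t^{\theta-1}, \qquad t>0.
\end{equation}
Write $S_t'f = \partial_tS_tf$. By \eqref{Glambda} and \eqref{F1}, the functions $S_tf$, $S_t'f$, $\nabla S_tf$, $\nabla^2S_tf$ and $Q_tf$ are bounded and continuous on $[\eps,\infty)\times\Rd$ for each $\eps>0$, and Fubini's theorem gives
\begin{equation}\label{LS}
\calL S_tf = S_t'f+Q_tf.
\end{equation}
By \eqref{sigma}, \eqref{F3} and \eqref{k} we have $|S_tf(x)-(G_t^{\s(x)}*f)(x)| \le c\,t^\theta\|f\|_\infty$. Therefore
\begin{equation}\label{initial}
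\lim_{t\to0^+}S_tf(x) = f(x), \qquad f \in C_b(\Rd),\ x \in \Rd.
\end{equation}

For families $V$, $W$ of operators given by kernels, put $(V\star W)_tf(x) = \int_0^tV_{t-s}W_sf(x)\,ds$. The norms of all families below are integrable on $(0,T]$, so $\star$ is associative by Fubini's theorem. From \eqref{norms} we get $\|Q_t^{\star n}\| \le c^n\Gamma(\theta)^nt^{n\theta-1}/\Gamma(n\theta)$. Hence $R = \sum_{n\ge1}Q^{\star n}$ satisfies
\begin{equation}\label{R}
R = Q+Q\star R, \qquad \|R_t\| \le c\,t^{\theta-1}, \qquad t \in (0,T].
\end{equation}

\begin{lemma}\label{duhamel}
On bounded Borel functions, $P = S+P\star Q = S+S\star R$.
\end{lemma}

\begin{proof}
Let $f \in C_b(\Rd)$ and $\eps>0$. Formula \eqref{dynkin} with $U(s,x) = S_{s+\eps}f(x)$ and \eqref{LS} give
$$
P_tS_\eps f(x) = S_{t+\eps}f(x)+\int_0^tP_{t-s}Q_{s+\eps}f(x)\,ds.
$$
Let $\eps \to 0^+$. By \eqref{norms}, \eqref{initial} and dominated convergence, $P_tf(x) = S_tf(x)+(P\star Q)_tf(x)$. Both sides are integrals of $f$ against finite signed measures, so the equality extends to bounded Borel $f$. Finally, by \eqref{R},
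\[
S\star R = (P-P\star Q)\star R = P\star(R-Q\star R) = P\star Q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (i), (iv) and the upper bound in (iii)]
The operator $(S\star Q^{\star n})_t$ has kernel $\int_{\Delta_n}p_{n,r}(t,x,y)\,dr$. So Lemma \ref{duhamel} says that $P_tf(x) = \int p^A(t,x,y)f(y)\,dy$, that is, $p^A$ is a transition density of $X$. As $T$ is arbitrary, Proposition \ref{upper} gives all the assertions except strict positivity, which is proved in Section 5.
\end{proof}

Being a continuous density, $p^A$ is nonnegative everywhere. Moreover,
\begin{equation}\label{CK}
p^A(t+\tau,x,y) = P_t\big[p^A(\tau,\cdot,y)\big](x), \qquad t,\tau>0,\ x,y \in \Rd.
\end{equation}
Indeed, the Markov property gives this for almost every $y$, and both sides are continuous in $y$.

For the backward equation we use the H\"older norm
$$
\|h\|_H = \|h\|_\infty+\sup_{x\ne x'}\frac{|h(x)-h(x')|}{|x-x'|^{\beta/2}}.
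$$

\begin{lemma}\label{schauder}
For $t \in (0,T]$ and bounded Borel $h$,
$$
\|Q_th\|_H \le c\,t^{\theta/2-1}\|h\|_\infty, \qquad \|NS_th\|_\infty \le c\,t^{\theta/2-1}\|h\|_H.
$$
\end{lemma}

\begin{proof}
Let $\rho = |x-x'|t^{-1/\alpha}$. If $\rho \le 1$, we change $x$ to $x'$ in the two factors of the formula for $q$ one at a time. By \eqref{sigma}, \eqref{F1}, \eqref{F2} with $\gamma = 1$, and \eqref{shift},
$$
|q(t,x,y)-q(t,x',y)| \le c\,\rho\,k_t(x-y)+c\,\rho^\beta t^{\theta-1}G_t(x-y).
$$
Integrating in $y$ we get $|Q_th(x)-Q_th(x')| \le c\,\rho^{\beta/2}t^{\theta-1}\|h\|_\infty$. For $\rho>1$ the same bound holds by \eqref{norms}. Together with \eqref{norms}, this is the first estimate.

For the second, fix $x$ and put
$$
F_y = \big(h(y)-h(x)\big)G_t^{\s(y)}+h(x)\big(G_t^{\s(y)}-G_t^{\s(x)}\big).
$$
Since $G_t^{\s(x)}$ has integral one, $S_th(x') = h(x)+\int F_y(x'-y)\,dy$ for all $x'$. The constant $h(x)$ disappears when we take second differences in $x'$. So \eqref{sigma}, \eqref{F1} and \eqref{F3} give
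\[
NS_th(x) \le \int_\Rd(NF_y)(x-y)\,dy \le \frac{c\,\|h\|_H}{t}\int_\Rd|z|^{\beta/2}G_t(z)\,dz \le c\,t^{\theta/2-1}\|h\|_H. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (ii)]
Fix $y$ and $\tau>0$, and put $f = p^A(\tau,\cdot,y)$. Since $\beta/2<\alpha\wedge1$, Proposition \ref{upper} gives $\|f\|_H<\infty$. As $\tau$ and $T$ are arbitrary, by \eqref{CK} it suffices to show that $\partial_tP_tf = \calL P_tf$ for $0<t<T$. The identities below are evaluated at a fixed point $x$.

By \eqref{R} and the first estimate of Lemma \ref{schauder}, $\|R_sf\|_H \le c\,s^{\theta/2-1}\|f\|_\infty$. The second estimate then gives
\begin{equation}\label{dom}
NS_tf \le c\,t^{\theta/2-1}\|f\|_H, \qquad NS_{t-s}R_sf \le c\,(t-s)^{\theta/2-1}s^{\theta/2-1}\|f\|_\infty.
\end{equation}
Since $P = S+S\star R$, it follows that $NP_tf<\infty$ and, by Fubini's theorem,
$$
\calL P_tf = \calL S_tf+\int_0^t\calL S_{t-s}R_sf\,ds.
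$$
This is continuous in $t \in (0,T)$. Indeed, by \eqref{LS} and \eqref{dom}, the first term and the integral over $(0,t-\eps)$ are continuous in $t$, and the remainder tends to zero locally uniformly as $\eps \to 0^+$. By \eqref{LS} and \eqref{R} we may rewrite the formula as
$$
\calL P_tf = S_t'f+R_tf+\int_0^tS_{t-s}'R_sf\,ds.
$$
We integrate this over $t \in (0,v)$, where $v<T$. All integrals converge absolutely by \eqref{norms}, \eqref{LS}, \eqref{R} and \eqref{dom}. Using Fubini's theorem and \eqref{initial} we obtain
$$
\int_0^v\calL P_tf\,dt = (S_vf-f)+\int_0^vR_sf\,ds+\int_0^v\big(S_{v-s}R_sf-R_sf\big)\,ds = P_vf-f.
$$
It remains to differentiate in $v$.
\end{proof}

\section{Lower bound estimates}

\subsection{A one-dimensional subsolution}
Let $\phi(u) = \max(1-u^2,0)^3$. This is a $C^2$ function supported in $[-1,1]$, with $0 \le \phi \le 1$. We construct a subsolution which starts from $\phi$, has the stable tail at all positive times, and works for every admissible value of the coefficient at once.

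\begin{lemma}\label{sub}
There are $\kappa,K>0$, depending only on $\alpha,b_1,b_2$, such that the function
$$
\psi(s,u) = e^{-Ks}\big(\phi(u)+\kappa s\,g_1(u)\big)
$$
satisfies $\partial_s\psi \le \lambda D\psi$ on $[0,\infty)\times\R$ for every $\lambda \in [b_1^\alpha,b_2^\alpha]$.
\end{lemma}

\begin{proof}
The function $D\phi$ is continuous. By \eqref{g} there is $c_0>0$ such that for $|u| \ge 1$,
$$
D\phi(u) = \calA_\alpha\int_{-1}^1\frac{\phi(v)\,dv}{|u-v|^{1+\alpha}} \ge 2c_0\,g_1(u).
$$
Thus $\{D\phi \le c_0g_1\}$ is a compact subset of $(-1,1)$, and $\phi$ is bounded away from zero on it. So $D\phi \ge c_0g_1-M\phi$ on $\R$ if $M$ is large. By \eqref{heat} and \eqref{g} we may also assume that $Dg_1 \ge -Mg_1$. With $\kappa = c_0b_1^\alpha$ and $K = Mb_2^\alpha$ we get
\[
\lambda D\psi \ge e^{-Ks}\big(\kappa g_1-K\phi-K\kappa s\,g_1\big) = \partial_s\psi. \qedhere
\]
\end{proof}

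\subsection{From the diagonal to the whole space}

\begin{lemma}\label{near}
There is $\eta = \eta(T,d,\alpha,b_1,b_2,b_3,\beta) \in (0,1/2]$ such that $p^A(t,x,y) \ge c\,t^{-d/\alpha}$ whenever $0<t \le \eta T$ and $\max_i|x_i-y_i| \le t^{1/\alpha}$.
\end{lemma}

\begin{proof}
For $0<s<t \le T$, the bounds \eqref{k} give
$$
\|G_{t-s}*k_s\|_\infty \le \min\big(\|G_{t-s}\|_\infty\|k_s\|_1,\ \|k_s\|_\infty\big) \le c\,s^{\theta-1}t^{-d/\alpha}.
$$
From $P-S = P\star Q$, the upper bound on $p^A$ and \eqref{pq} we conclude that
$$
|p^A(t,x,y)-p_0(t,x,y)| \le c\,t^{\theta}\,t^{-d/\alpha},
$$
first for almost every $y$ and then, by continuity, for all $y$. If $\max_i|x_i-y_i| \le t^{1/\alpha}$, then $p_0(t,x,y) \ge c\,t^{-d/\alpha}$, and the claim follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{mainthm} (iii)]
Fix $t \in (0,T]$ and $y \in \Rd$. Let $\tau = \eta t$ and
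$$
U(s,x) = \tau^{-d/\alpha}\prod_{i=1}^d\psi(\xi_i), \qquad \text{where } \xi_i = \Big(\frac s\tau,\frac{x_i-y_i}{\tau^{1/\alpha}}\Big).
$$
The operator $D_i$ acts only on the $i$-th factor. By scaling and Lemma \ref{sub} with $\lambda = \s_i(x)$,
$$
(\calL U-\partial_sU)(s,x) = \tau^{-1-d/\alpha}\sum_{i=1}^d\big[\s_i(x)(D\psi)(\xi_i)-(\partial_s\psi)(\xi_i)\big]\prod_{j\ne i}\psi(\xi_j) \ge 0.
$$
Lemma \ref{near} gives $p^A(\tau,\cdot,y) \ge c\,U(0,\cdot)$. Hence, by \eqref{CK} and \eqref{dynkin},
$$
p^A(t,x,y) \ge c\,P_{t-\tau}[U(0,\cdot)](x) \ge c\,U(t-\tau,x).
$$
The ratio $(t-\tau)/\tau = \eta^{-1}-1$ is a positive constant, so $\psi((t-\tau)/\tau,\cdot) \ge c\,g_1$. Thus $U(t-\tau,x) \ge c\,G_\tau(x-y)$, and $G_\tau \ge c\,G_t$ by \eqref{time}. This proves the lower bound, and with it the positivity in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (v)]
Insert $G_t(x-y) \le c_1p^A(t,x,y)$ into \eqref{grad}.
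\end{proof}

\end{document}
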